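\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\tBP}[1]{BP\langle #1\rangle}
\newcommand{\Bn}{B\langle n\rangle}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title[THH of truncated Brown--Peterson spectra by transgression]{Topological Hochschild homology of truncated Brown--Peterson spectra by transgression}
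\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give one short argument that computes $\THH_*(\Bn;k(m))$ for every $E_3$ form $\Bn$ of $\tBP{n}$, every prime $p$ and all $0\le m\le n$, where $k(0)=H\Z_{(p)}$. This recovers the three main theorems of Angelini-Knoll, Culver and H\"oning, removes their extra hypotheses, and proves their conjecture. All Bockstein differentials are deduced from the linear terms of the right unit of $\BP$ and the evenness of $\THH(H\F_p)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calculations of algebraic K-theory by trace methods start from topological Hochschild homology, and the truncated Brown--Peterson spectra are the basic test cases for the redshift program of Ausoni--Rognes \cite{AR02}. These spectra have highly structured forms. There are $E_\infty$ forms of $\tBP{2}$ at $p=2$ and $p=3$ \cite{LN,HL}, and $E_3$ forms of $\tBP{n}$ for all $n$ and $p$ \cite{HW}.

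The cases of $H\F_p$ and $H\Z$ go back to B\"okstedt \cite{Bok}. The Adams summand was treated by McClure--Staffeldt \cite{MS} with $k(1)$ coefficients and by Angeltveit--Hill--Lawson \cite{AHL} in full. For an $E_3$ form $\Bn$ of $\tBP{n}$, the three main theorems of Angelini-Knoll, Culver and H\"oning \cite{ACH} determine
\begin{enumerate}
\item $\THH_*(\Bn;H\Z_{(p)})$, provided that $p=2$ or a certain error term vanishes,
\item $\THH_*(B\langle 2\rangle;k(1))$, provided that $p$ is odd, and
\item $\THH_*(B\langle 2\rangle;k(2))$.
\end{enumerate}
They also conjecture a formula for $\THH_*(\Bn;k(m))$ for all $1\le m\le n$. The hypothesis on the error term remains in force in the sequel \cite{AC}.

The proofs in \cite{ACH} rest on the homology calculation of Angeltveit--Rognes \cite{AR05}, which uses Dyer--Lashof operations. The first theorem then requires a rational calculation and May's formula for higher Bocksteins \cite{May}, which is the source of the error term. Each of the other two requires a $K(m)$-local calculation by \'etale descent. We prove all three at once, without any of these ingredients.

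To state the result, fix $0\le m\le n$ and put $v_0=p$. Let $\mu$ have degree $2p^{n+1}$, let $\lambda_i$ have degree $2p^i-1$ for $1\le i\le n+1$, and set
\[ \lambda_i=\lambda_{i-m-1}\,\mu^{p^{i-n-2}(p-1)}\qquad\text{for } i\ge n+2. \]
Define integers
\begin{equation}\label{eq:r}
q_i=\begin{cases} p^i & \text{if } m\ge 1,\\ 1 & \text{if } m=0,\end{cases}
\qquad\qquad
r_j=\begin{cases} 0 & \text{if } j\le n,\\ q_{j-m}+r_{j-m-1} & \text{if } j>n.\end{cases}
\end{equation}

\begin{thm*}[Theorem \ref{thm:main}]
Let $p$ be any prime, let $\Bn$ be an $E_3$ form of $\tBP{n}$, and let $0\le m\le n$. As graded $k(m)_*$-modules,
\[ \THH_*(\Bn;k(m))\cong E(\lambda_1,\dots,\lambda_{n-m})\otimes\bigl(k(m)_*\oplus T_m^n\bigr), \]
where
\begin{equation}\label{eq:T}
\begin{split}
T_m^n=\bigoplus_{s\ge 1}\; k(m)_*/(v_m^{r_{n+s}})&\otimes E(\lambda_{n-m+s+1},\dots,\lambda_{n+s})\otimes P(\mu^{p^s})\\
&\otimes\{\lambda_{n-m+s}\,\mu^{jp^{s-1}}:0\le j\le p-2\}.
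\end{split}
\end{equation}
\end{thm*}

The monomials in $\lambda_i$ and $\mu$ index the cyclic summands and record the degrees of their generators. For $m=0$ we have $r_{n+s}=s$, and we obtain the first theorem of \cite{ACH} with no condition on the error term. For $(n,m)=(2,1)$ we have $r_{s+2}=p^{s+1}+p^{s-1}+\cdots$, ending in $p^2$ or $p^3$. This is the second theorem, now including $p=2$. For $(n,m)=(2,2)$ we have $r_{s+2}=p^s+p^{s-3}+\cdots$, ending in $p$, $p^2$ or $p^3$, which is the third. The general case $m\ge1$ is the conjecture.

The proof takes place in the dual theory, topological Hochschild cohomology. Relative to $\MU$, this is a power series ring on even classes $y_w$. The exterior generators of the Hochschild cohomology of $\MU$ transgress to series $f_w$, which therefore vanish in absolute cohomology. Up to units,
\[ f_{p^i}=v_m^{q_i}\,y_{p^{i+m}}+y_{p^{i-1}}^{\,p}+\text{other terms}. \]
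The first term comes from the right unit (Section \ref{sec:rel}). The second is forced by the evenness of $\THH(H\F_p)$ (Section \ref{sec:modp}). The main point is that, for degree reasons, the other terms never need to be computed (Section \ref{sec:km}). If $v_m^{r_{i-1}}$ annihilates $y_{p^{i-1}}$, then multiplying $f_{p^i}$ by it shows that $v_m^{q_i+r_{i-1}}$ annihilates $y_{p^{i+m}}$. This is the recursion \eqref{eq:r}, and these relations give every Bockstein differential.

Several ingredients are borrowed. The relative cohomology of a regular quotient was studied by Baker--Lazarev \cite{BL} and Angeltveit \cite{Ang}, and it is used to produce absolute classes in \cite{AHL,AC}. Recovering $\THH$ from $\THH$ relative to $\MU$ is the method of \cite{HW,Lee,AK}; see also \cite{Dev}. The role of the right unit appears in the work of Rognes \cite{Rog} and Lee \cite{Lee}. The $f_w$ are analogues of the operators of Gulliksen and Eisenbud \cite{Gul,Eis}, and for $n=0$ the relations are modelled on the divided power description of the Mac\,Lane cohomology of $\Z$ \cite{FP}. The final induction over pages is dual to those of \cite{MS,ACH}. No result of \cite{ACH} is used.

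\subsubsection*{Conventions}
The letters $E$, $P$ and $P_p$ stand for exterior, polynomial and height $p$ truncated polynomial algebras. Tensoring a module with a set or span of monomials means taking one shifted copy of it for each monomial. The symbol $\doteq$ denotes equality up to a unit. We write $F_A(-,-)$ for the spectrum of $A$-module maps, and we use the K\"unneth and universal coefficient spectral sequences \cite[IV.4]{EKMM} with their usual products.

\section{Topological Hochschild cohomology relative to $\MU$}\label{sec:rel}

In this section we describe the relative cohomology ring, construct the classes $f_w$, and find their linear terms.

\subsection{Forms of $\tBP{n}$}
Put $U=\MU_{(p)}$ and $H=H\F_p$. We regard $\BP_*$ as a subring of $U_*$ by Quillen's splitting, and use the Araki generators $v_i$.

\begin{defn}[cf.\ {\cite[\S 2]{ACH}}]
An \emph{$E_3$ form of $\tBP{n}$} is a $p$-local $E_3$ ring spectrum $B$ with a complex orientation $U\to B$ that maps $\Z_{(p)}[v_1,\dots,v_n]$ isomorphically onto $B_*$. For $0\le m\le n$, we let $k(m)$ be any $E_1$ $B$-algebra whose unit induces the quotient map $B_*\to B_*/(v_i:0\le i\le n,\ i\ne m)$.
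\end{defn}

Fix $B$ and $m$, and write $k=k(m)$ and $v=v_m$, so that $k/v=H$. By Chadwick--Mandell \cite[Theorem 1.2]{CM}, every ring map from $\MU$ to an $E_2$ ring spectrum with even homotopy lifts to an $E_2$ map. Hence $B\to k\to H$ are maps of $E_1$ $U$-algebras. For one comparison in Section \ref{sec:modp} we also allow $n=-1$. This means $B=H$, and then only the statements with coefficients in $H$ are intended.

Call an integer $w\ge1$ \emph{typical} if it is a power of $p$, including $p^0$, and \emph{atypical} otherwise. We abbreviate a subscript $p^i$ to $(i)$. Choose generators with
\[ U_*=\Z_{(p)}[x_w:w\ge2],\qquad |x_w|=2w-2,\qquad x_{(i)}=v_i, \]
and put $x_1=p$. Then $U_*U=U_*[t_w:w\ge 2]$, where $t_{(i)}$ is the image of the usual $i$th generator of $\BP_*\BP$, and $t_w=\eta_R(x_w)-x_w$ for atypical $w$. Indeed, these classes reduce to polynomial generators of $H_*U$ \cite[\S\S 3.1, 4.1]{Rav}.

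Let $W$ be the set of positive integers other than $1,p,\dots,p^n$. The kernel of $U_*\to B_*$ is generated by a regular sequence
\[ x_w'=x_w-\varphi_w(v_1,\dots,v_n),\qquad w\in W, \]
where each polynomial $\varphi_w$ is decomposable or zero.

\begin{lem}\label{lem:eta}
Let $i\ge1$. In $k_*[t_w:w\ge2]/(t_{(1)},\dots,t_{(i-1)})$ we have $\eta_R(v_j)=v_j$ for $j<i+m$, and
\[ \eta_R(v_{i+m})=v_{i+m}+v\,t_{(i)}^{p^m}-v^{p^i}t_{(i)}. \]
\end{lem}
\begin{proof}
With $t_{(0)}=1$ and $F$ the formal group law, the right unit satisfies \cite[\S A2.2]{Rav}
\[ {\sum_{a,b\ge0}}^{\!F}\, t_{(a)}\eta_R(v_b)^{p^a}x^{p^{a+b}}={\sum_{a,b\ge0}}^{\!F}\, v_a t_{(b)}^{p^a}x^{p^{a+b}}. \]
In the given ring $v_0,\dots,v_{m-1}$ and $t_{(1)},\dots,t_{(i-1)}$ vanish. Cancelling the summands with $a+b<i+m$ in increasing order gives the first claim. The summands with $a+b=i+m$ then give the second.
\end{proof}

\subsection{The relative cohomology ring}
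By a \emph{bimodule} we mean a left module over
\[ A=B\wedge_UB^{\op}=U\wedge_{U\wedge U}(B\wedge B^{\op}). \]
Bimodules form a monoidal $\infty$-category under $\wedge_B$, with unit $B$. The relative and absolute topological Hochschild cohomology of $B$ with coefficients in a bimodule $M$ are
\[ R(M)=F_A(B,M),\qquad C(M)=F_{B\wedge B^{\op}}(B,M)=F_A(L,M), \]
where $L=U\wedge_{U\wedge U}B$. Let $\bar L$ be the fiber of $L\to B$, and put $D(M)=F_A(\Sigma\bar L,M)$. There is a natural cofiber sequence
\begin{equation}\label{eq:DRC}
D(M)\xrightarrow{\ \partial\ }R(M)\longrightarrow C(M).
\end{equation}
For $M=B$, $k$ or $H$, this is a sequence of $R(M)$-modules, and the second map is a ring map. We write $R_*(M)=\pi_*R(M)$, and similarly for $C$ and $D$. A bar on an element denotes its image with coefficients in $H$.

\begin{lem}\label{lem:R}
There are classes $y_w\in R_{-2w}(B)$, for $w\in W$, with the following properties.
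\begin{enumerate}
\item We have $R_*(H)=P(y_w:w\in W)$, and the image of this ring in $C_*(H)$ is central.
\item The ring $R_*(k)$ is commutative and $v$-torsion free, with $R_*(k)/v=R_*(H)$. Its homogeneous elements are the homogeneous power series over $k_*$ in the $y_w$, or in any other lifts of polynomial generators of $R_*(H)$.
\end{enumerate}
\end{lem}
\begin{proof}
The K\"unneth spectral sequence for $A$ begins with the exterior algebra $\Tor^{U_*}(B_*,B_*)$. It is generated in filtrations at most $1$, so it collapses. Let $\tau_w\in A_{2w-1}$ be the class in filtration $1$ corresponding to $x_w'$. The squares and anticommutators of the $\tau_w$ lie in filtration $0$, which is the central subring $B_*$. They act trivially on the even module $B_*$, so they vanish. Thus $A_*$ is the exterior algebra over $B_*$ on the $\tau_w$.

For $M=B$, $k$ or $H$, the spectral sequence $\Ext_{A_*}(B_*,M_*)\Rightarrow R_*(M)$ therefore begins with a completed polynomial algebra over $M_*$ on the duals of the $\tau_w$. It is even, so it collapses. Let $y_w\in R_{-2w}(B)$ represent the dual of $\tau_w$. Being an endomorphism of the monoidal unit, $y_w$ is central in $R_*(M)$ and in $C_*(M)$. This proves (1).

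Since $R_*(k)$ and $R_*(H)$ are even, the sequence $\Sigma^{|v|}k\to k\to H$ shows that $R_*(k)$ is $v$-torsion free with quotient $R_*(H)$. If $m=0$, it is finitely generated over $\Z_{(p)}$ in each degree. If $m\ge1$, it is $v$-adically complete, because $k=\lim k/v^r$ and each $R_d(k/v^r)$ is finite. In both cases (2) follows.
\end{proof}

Give $y_w$ \emph{weight} $w$. We say that $v^ay^\alpha$ is a \emph{term} of a series if the coefficient of the monomial $y^\alpha$ is a unit times $v^a$. The terms of a series of degree $-2d$ satisfy
\begin{equation}\label{eq:wt}
\wt(y^\alpha)=d+a(p^m-1).
\end{equation}
In particular, all but finitely many of them are divisible by any given power of $v$.

The linear part of a series of negative degree is its image in $\Ext^1$. Explicitly, let $I$ be the fiber of $A\to B$. For $d\ge1$, a map $B\to\Sigma^{2d}k$ extends uniquely over $B\to\Sigma I$, and its coefficient of $y_w$ is the value of the extension on $\tau_w\in\pi_*I$. The same holds with $H$ in place of $k$.

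\subsection{The transgression classes}
Let $\Lambda=U\wedge_{U\wedge U}U=\THH(U)$, and let $\bar\Lambda$ be the fiber of $\Lambda\to U$. The K\"unneth spectral sequence shows that $\Lambda_*$ is exterior over $U_*$ on the classes $\sigma t_w$, $w\ge 2$, where $\sigma t_w$ has degree $2w-1$ and corresponds to $t_w$ in $\Tor_1$. Hence $\Ext_{\Lambda_*}(\bar\Lambda_*,U_*)$ is concentrated in odd total degrees, and the universal coefficient spectral sequence collapses. We may thus choose $\Lambda$-linear maps
\[ \varepsilon_w\colon\bar\Lambda\to\Sigma^{2w-1}U\qquad\text{with}\qquad\varepsilon_w(\sigma t_{w'})=\delta_{ww'}. \]

Now $L=\Lambda\wedge_UB$ is a module over the $\Lambda$-algebra $U\wedge_{U\wedge U}A$, which receives $A=U\wedge_{U\wedge U}(B\wedge B^{\op})$. So $-\wedge_\Lambda L$ is an exact functor from $\Lambda$-modules to bimodules. It carries $\bar\Lambda\to\Lambda\to U$ to $\bar L\to L\to B$.

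\begin{defn}
For $w\ge2$, put
\[ s_w=\varepsilon_w\wedge_\Lambda L\in D_{-2w}(B),\qquad f_w=\partial s_w\in R_{-2w}(B). \]
We use the same names for their images with coefficients in $k$.
\end{defn}

These classes are natural in the $U$-algebra $B$, and $s_w$ restricts to $\varepsilon_w$ along $\bar\Lambda\to\bar L$.

\begin{prop}\label{prop:linear}
The series $f_w$ have the following linear terms.
\begin{enumerate}
\item If $w$ is atypical, then the linear part of $f_w$ is $y_w$.
\item For $j>n$, the coefficient of $y_{(j)}$ in $f_{(i)}\in R_*(k)$ is zero if $j<i+m$, and is a unit times $v^{q_i}$ if $j=i+m$.
\item The polynomial $\bar f_{(i)}\in R_*(H)$ has no linear term.
\end{enumerate}
\end{prop}
\begin{proof}
Applying $U\wedge_{U\wedge U}-$ to the multiplication $B\wedge B^{\op}\to B$ gives a bimodule map $A\to L$ over $B$, and hence a map $I\to\bar L$. The coefficient of $y_{w'}$ in $f_w$ is therefore the value of $s_w$ on the image of $\tau_{w'}$.

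The map $A\to L$ is the map $B\wedge_UB\to B\wedge_{B\wedge U}B$ induced by $\eta_R\colon U\to B\wedge U$. On $\Tor_1$ it sends $x'_{w'}$ to the part of $\eta_R(x'_{w'})\in B_*[t_2,t_3,\dots]$ that is linear in the $t_w$. This determines the image of $\tau_{w'}$, since K\"unneth filtration $0$ is even. We conclude that \emph{the coefficient of $y_{w'}$ in $f_w$ is the coefficient of $t_w$ in $\eta_R(x'_{w'})$}.

Part (1) now follows from the definition of the atypical $t_w$. Part (2) follows from Lemma \ref{lem:eta}: when $n<j\le i+m$, the polynomial $\varphi_{(j)}(v_1,\dots,v_n)$ contributes nothing, and the coefficient for $j=i+m$ is $-v^{p^i}$ if $m\ge1$ and $p-p^{p^i}$ if $m=0$. In (3), the only possible linear term is $y_{(i)}$, and its coefficient $p-p^{p^i}$ vanishes modulo $p$.
\end{proof}

From now on we take $y_w=f_w$ for atypical $w$. By (1), this is a change of coordinates that does not affect linear terms.

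\section{Topological Hochschild cohomology mod $(p,\dots,v_n)$}\label{sec:modp}

We next find the second important term of $f_{(i)}$ and compute $C_*(H)$. The input is B\"okstedt's theorem that $\THH_*(H\F_p)$ is concentrated in even degrees \cite{Bok,BCS}.

Since $R_*(H)$ is even, \eqref{eq:DRC} shows that an even class $z\in D_*(H)$ with $\partial z=0$ is the boundary of a unique odd class
\[ [z]\in C_*(H). \]
This operation is $R_*(H)$-linear. Restriction along $U\to B$ gives a ring map from $C(H)$ to $F_{U\wedge U}(U,H)=F_U(\Lambda,H)$, where we regard $\varepsilon_w$ as a class of degree $1-2w$. It sends $[\sum b_w\bar s_w]$ to $\pm\sum b_w(0)\varepsilon_w$, where $b_w(0)$ is the constant term of $b_w\in R_*(H)$.

Let $\mathfrak b_i\subset R_*(H)$ be the ideal generated by the atypical $y_w$ with $w<p^i$ and the $y_{(j)}^p$ with $n<j<i-1$. By uniqueness of base $p$ expansions, a monomial of weight $p^i$ that is not in $\mathfrak b_i$ must be $y_{(i)}$ or $y_{(i-1)}^p$. Proposition \ref{prop:linear}(3) thus gives
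\begin{equation}\label{eq:c}
\bar f_{(i)}\in\mathfrak b_i\quad(i\le n+1),\qquad\quad
\bar f_{(i)}\equiv c_i\,y_{(i-1)}^p \bmod \mathfrak b_i\quad(i\ge n+2)
\end{equation}
for some $c_i\in\F_p$.

\begin{lem}\label{lem:c}
We have $c_i\ne0$ for all $i\ge n+2$.
\end{lem}
\begin{proof}
First let $n=-1$, and suppose that $i$ is least with $c_i=0$. Then $\mathfrak b_i$ is generated by the $\bar f_w$ with $w<p^i$, so $\bar f_{(i)}=\sum_{w<p^i}b_w\bar f_w$ with $b_w$ of positive weight. The odd class $[\bar s_{(i)}-\sum b_w\bar s_w]$ restricts to $\pm\varepsilon_{(i)}\ne0$. This is impossible, since $C_*(H)$ is here the dual of $\THH_*(H\F_p)$.

For general $n$, restriction along $B\to H$ maps the ring $R_*(H)$ formed for $H$ to the one formed for $B$, and it preserves the $\bar f_w$. It preserves $y_{(i-1)}$ modulo decomposables, since $\tau_w$ maps to $\tau_w$ for $w\in W$. In both rings, set the atypical variables and the variables of weight less than $p^{i-1}$ equal to zero. The induced map preserves $y_{(i-1)}$, and $\bar f_{(i)}$ becomes $c_iy_{(i-1)}^p$. So $c_i$ has the same value for $B$ as for $H$.
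\end{proof}

For $i\le n+1$, the ideal $\mathfrak b_i$ is generated by atypical classes $y_w=\bar f_w$. We may therefore subtract from $s_{(i)}$ a sum $\sum b_ws_w$ over atypical $w$, with $b_w$ a polynomial of positive weight, to arrange that
\[ \bar f_{(i)}=0\qquad\text{for }1\le i\le n+1. \]
This changes neither the linear part of $f_{(i)}$ nor the restriction of $\bar s_{(i)}$ to $U$. We make this change and define
\[ e_i=[\bar s_{(i)}]\in C_{1-2p^i}(H)\qquad\text{for }1\le i\le n+1. \]

\begin{prop}\label{prop:modp}
Multiplication, with the $e_i$ taken in increasing order, gives an isomorphism of graded vector spaces
\[ E(e_1,\dots,e_{n+1})\otimes\bigotimes_{j>n}P_p(y_{(j)})\cong C_*(H). \]
\end{prop}
\begin{proof}
Consider the bimodule $\mathcal E=F_{B\wedge B^{\op}}(A,H)$. It is an algebra, because $F_{B\wedge B^{\op}}(A,-)$ is right adjoint to the monoidal functor that forgets $U$-linearity. By adjunction $R(\mathcal E)=C(H)$, and the underlying ring of $\mathcal E$ is $F_{U\wedge U}(U,H)$.

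The ordered square-free monomials in the $\varepsilon_w$ form a basis of $\pi_*\mathcal E$. Indeed, the universal coefficient spectral sequence for this ring begins with $\Ext_{H_*U}(\F_p,\F_p)=E(\varepsilon_w:w\ge2)$, and it collapses since $\mathcal E$ is dual to $\Lambda\wedge_UH$.

The layers of the Whitehead tower of $\mathcal E$ are finite sums of shifts of the bimodule $H$. Applying $R$ gives a multiplicative spectral sequence of Serre type,
\[ R_*(H)\otimes\pi_*\mathcal E\Longrightarrow C_*(H), \]
which converges because $R$ preserves coconnectivity. We have $\Sigma D(H)=R(\mathcal E/H)$, so the class $\bar s_w$ exhibits $\varepsilon_w$ as transgressive, with transgression $\pm\bar f_w$.

These transgressions vanish for $w=p,\dots,p^{n+1}$. By \eqref{eq:c} and Lemma \ref{lem:c}, the others form a regular sequence in order of increasing weight, with quotient $\bigotimes_{j>n}P_p(y_{(j)})$. By the Leibniz rule, the $E_\infty$-page is free over this quotient on the square-free monomials in $\varepsilon_{(1)},\dots,\varepsilon_{(n+1)}$. The class $e_i$ represents $\pm\varepsilon_{(i)}$, and the result follows.
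\end{proof}

\section{Topological Hochschild homology mod $(p,\dots,\widehat{v_m},\dots,v_n)$}\label{sec:km}

We now turn the relations $f_w$ into Bockstein differentials and prove the theorem.

\subsection{The torsion relations}
Induction on $j$ in \eqref{eq:r} shows that $0=r_n<r_{n+1}<r_{n+2}<\cdots$, and that
\begin{equation}\label{eq:bound}
r_j(p^m-1)<p^j-p^{j-m-1}\qquad\text{for }j>n\text{ and }m\ge1.
\end{equation}
For the latter, note that $r_j(p^m-1)=p^j-p^{j-m}+r_{j-m-1}(p^m-1)$, and that the last summand is less than $p^{j-m-1}$.

\begin{prop}\label{prop:relations}
After replacing each $y_{(l)}\in R_*(k)$ by an element congruent modulo $v$ to a unit multiple of it, the following hold.
\begin{enumerate}
\item For each $l>n$ there is a class $z_l\in D_*(k)$ with $\partial z_l=v^{r_l}y_{(l)}$. Writing $i=l-m$, we have
\[ \bar z_l=\bar s_{(i)}\quad\text{if } i\le n+1,\qquad\qquad \bar z_l\doteq y_{(i-1)}^{p-1}\,\bar z_{i-1}\quad\text{if } i\ge n+2. \]
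\item For $1\le i\le n-m$ and each $N$, there is a class $z\in D_*(k)$ with $\bar z=\bar s_{(i)}$ and $\partial z$ divisible by $v^N$.
\end{enumerate}
\end{prop}
\begin{proof}
Call a term \emph{negligible} if it is divisible by $vy_w$ for an atypical $w$, or by $v^{r_j+1}y_{(j)}$ for a $j$ such that $z_j$ has already been constructed. Since $y_w=\partial s_w$ and $v^{r_j}y_{(j)}=\partial z_j$, a finite sum of negligible terms has the form $\partial(vz')$.

We prove (1) by induction on $l$. Put $\rho=r_{i-1}$, so that $r_l=\rho+q_i$. Let $v^ay^\alpha$ be a term of $f_{(i)}$, and consider the term $v^{\rho+a}y^\alpha$ of $v^\rho f_{(i)}$. We have $\rho>0$ if $i\ge n+2$, and $a>0$ if $i\le n+1$. So this term is negligible if $y^\alpha$ involves an atypical variable. Otherwise, let $j$ be least such that $y_{(j)}$ divides $y^\alpha$. There are four cases.
\begin{itemize}
\item If $j<i-1$, then $\rho>r_j$ and the term is negligible.
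\item If $j=i-1$, then $\rho=r_j$ and the term is negligible unless $a=0$. In that event $y^\alpha=y_{(i-1)}^p$ by \eqref{eq:wt}.
\item If $i\le j<l$, then $m\ge1$, and $y^\alpha\ne y_{(j)}$ by Proposition \ref{prop:linear}(2). So $a(p^m-1)\ge2p^j-p^i\ge p^j$ by \eqref{eq:wt}. Hence $a>r_j$ by \eqref{eq:bound}, and the term is negligible.
\item If $j\ge l$, then either $y^\alpha=y_{(l)}$, or $y^\alpha$ has weight greater than $p^l$. In the latter event \eqref{eq:wt} forces $m\ge1$ and $a>q_i$, so the term is divisible by $v^{r_l+1}$.
\end{itemize}
Only finitely many terms are not divisible by $v^{r_l+1}$. By Proposition \ref{prop:linear}(2) and Lemma \ref{lem:c}, we therefore have
\[ v^\rho f_{(i)}=v^{r_l}\bigl(uy_{(l)}+vh\bigr)+c\,v^\rho y_{(i-1)}^p+\partial(vz') \]
for some $h$ and $z'$ and some units $u$ and $c$, where the middle summand is omitted if $i\le n+1$. Replace $y_{(l)}$ by $uy_{(l)}+vh$ and set
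\[ z_l=v^\rho s_{(i)}-c\,y_{(i-1)}^{p-1}z_{i-1}-vz', \]
with the same omission. Then $\partial z_l=v^{r_l}y_{(l)}$. The formula for $\bar z_l$ holds because $\rho=0$ exactly when $i\le n+1$.

The replacement preserves the facts used in the induction. Modulo $v$ it only rescales a variable. To first order it adds to a unit multiple of $y_{(l)}$ only variables of greater weight, by \eqref{eq:wt}, so Proposition \ref{prop:linear}(2) remains true. This proves (1).

For (2), expand $f_{(i)}$ in the final coordinates. Every term $v^ay^\alpha$ has $a>0$, so it is negligible if it involves an atypical variable. Otherwise it is divisible by some $y_{(j)}$ with $j>n\ge i+m$. Then \eqref{eq:wt} forces $m\ge1$ and
\[ a(p^m-1)\ge p^j-p^i\ge p^j-p^{j-m-1}, \]
so $a>r_j$ by \eqref{eq:bound}. Thus all terms are negligible. Those not divisible by $v^N$ sum to some $\partial(vz')$, and we take $z=s_{(i)}-vz'$.
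\end{proof}

\subsection{The $v_m$-Bockstein spectral sequence}
Consider the $v$-Bockstein spectral sequence of $C(k)$. We use its singly graded form, in which $E_1=C_*(H)$ and $d_r$ lowers degree by $r|v|+1$. Each $d_r$ is a derivation, because the filtration of $k$ by powers of $v$ is multiplicative: it is the Whitehead filtration if $m\ge1$, and the $p$-adic filtration of $H\Z_{(p)}$ if $m=0$.

\begin{lem}\label{lem:bock}
If $z\in D_*(k)$ is an even class with $\partial z=v^rh$ and $r\ge1$, then $[\bar z]$ survives to $E_r$, and $d_r[\bar z]=\pm\bar h$.
\end{lem}
\begin{proof}
The classes $z$ and $h$ define a map of cofiber sequences of $U$-modules from
\[ \Sigma^{|z|}U\xrightarrow{\ v^r\ }\Sigma^{|h|}U\longrightarrow\Sigma^{|h|}U/v^r \]
to $D(k)\to R(k)\to C(k)$. Modulo $v$, the bottom cell of $\Sigma^{|h|}U/v^r$ maps to $\bar h$. The top cell maps to a class with boundary $\pm\bar z$, that is, to $\pm[\bar z]$. In the Bockstein spectral sequence of $U/v^r$, the top cell survives to $E_r$ and hits the bottom cell, up to sign. The claim follows by naturality.
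\end{proof}

For $i\ge n+2$, define $e_i=e_{i-m-1}\,y_{(i-1)}^{p-1}\in C_*(H)$. Then $|e_i|=-|\lambda_i|$ for all $i\ge1$. Proposition \ref{prop:relations}(1) gives $[\bar z_l]\doteq e_{l-m}$, by induction on $l$. By Lemma \ref{lem:bock}, the class $e_{l-m}$ survives to $E_{r_l}$ and
\begin{equation}\label{eq:diff}
d_{r_l}(e_{l-m})\doteq y_{(l)}\qquad\text{for all }l>n.
\end{equation}
The classes $e_1,\dots,e_{n-m}$ are infinite cycles by Proposition \ref{prop:relations}(2) and Lemma \ref{lem:bock}. So are the $y_{(l)}$, since they lift to $C_*(k)$.

\begin{thm}\label{thm:main}
Let $p$ be any prime, let $B$ be an $E_3$ form of $\tBP{n}$, and let $0\le m\le n$. With $T^n_m$ as in \eqref{eq:T}, there is an isomorphism of graded $k(m)_*$-modules
\[ \THH_*(B;k(m))\cong E(\lambda_1,\dots,\lambda_{n-m})\otimes\bigl(k(m)_*\oplus T_m^n\bigr). \]
\end{thm}
\begin{proof}
Each $e_i$ is one of $e_1,\dots,e_{n+1}$ times a central element, and we always form products in the order of these original factors. For $l>n$, put
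\[ V_l=E(e_1,\dots,e_{n-m})\otimes E(e_{l-m+1},\dots,e_l)\otimes\bigotimes_{j>l}P_p(y_{(j)}). \]
We claim that, as graded vector spaces,
\[ E_{r_l}=E(e_{l-m})\otimes P_p(y_{(l)})\otimes V_l. \]
For $l=n+1$ this follows from Proposition \ref{prop:modp}, since all the generators survive to $E_{r_{n+1}}$. Suppose that it holds for $l$. The $r_j$ are strictly increasing, so the generators of $V_l$ and the class $e_{l+1}=e_{l-m}y_{(l)}^{p-1}$ survive to $E_{r_{l+1}}$. By \eqref{eq:diff} and the Leibniz rule, $d_{r_l}$ maps
\begin{equation}\label{eq:sources}
\{e_{l-m}\,y_{(l)}^{\,j}:0\le j\le p-2\}\otimes V_l
\end{equation}
isomorphically onto $\{y_{(l)}^{\,j}:1\le j\le p-1\}\otimes V_l$. What remains is $E(e_{l+1})\otimes V_l$, and it supports no differential before $E_{r_{l+1}}$. This is the claim for $l+1$. Letting $l$ grow, we find that $E_\infty=E(e_1,\dots,e_{n-m})$.

It remains to dualize. Since $k$ is a $B$-algebra, $B\wedge B^{\op}$ acts on it through the multiplication $B\wedge B^{\op}\to B\to k$. Hence $X=\THH(B;k)=k\wedge_{B\wedge B^{\op}}B$ is a left $k$-module with $F_k(X,k)\simeq C(k)$. The module $X_*$ is bounded below and finitely generated over $\Z_{(p)}$ in each degree, and $k_*$ is $\Z_{(p)}$ or $P(v)$. So $X_*$ is a sum of cyclic modules, and $X$ is the corresponding wedge of $k$-modules $\Sigma^dk$ and $\Sigma^dk/v^r$.

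In the Bockstein spectral sequence of $F_k(X,k)$, a summand $\Sigma^dk$ contributes one class in degree $-d$ to $E_\infty$. A summand $\Sigma^dk/v^r$ contributes one nonzero differential $d_r$, with source in degree $-d$. The free summands of $X_*$ are therefore indexed by the monomials of $E(\lambda_1,\dots,\lambda_{n-m})$. The torsion summands are copies of $k_*/v^{r_l}$, for $l>n$, indexed by the monomials in \eqref{eq:sources} with their degrees negated.

Put $l=n+s$. Negating degrees turns $e_i$ into $\lambda_i$ and $y_{(l)}$ into $\mu^{p^{s-1}}$. By base $p$ expansion, it turns $\bigotimes_{j>l}P_p(y_{(j)})$ into $P(\mu^{p^s})$. So \eqref{eq:sources} indexes $E(\lambda_1,\dots,\lambda_{n-m})$ tensored with the $s$th summand of \eqref{eq:T}, as required.
\end{proof}

\end{document}
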